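\documentclass[a4paper,english]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Short Proof of the Sketching Lower Bounds for the\\ Operator Norm and Schatten Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a standard Gaussian matrix and let $P=\sum_j s_ju_jv_j^T$, where the $u_j$ and $v_j$ are independent standard Gaussian vectors. Li and Woodruff (RANDOM/APPROX, 2016) proved that $\Omega(1/\|s\|_2^4)$ linear measurements are needed to tell $G$ from $G+P$, and deduced tight lower bounds for sketching the operator norm and the even Schatten norms. Their proof truncates the distribution of $P$ to make a $\chi^2$-divergence finite. We give a shorter proof with no truncation, which uses the Cauchy--Schwarz inequality once and Jensen's inequality twice. It shows that any $k$ linear measurements of $G$ and of $G+P$ are within total variation distance $\sqrt{k}\,\|s\|_2^2$, for all dimensions and ranks. We also derive the sketching lower bounds from this inequality, including the $\Omega(d^2/\eps^2)$ bound for $(1\pm\eps)$-approximation of the operator norm.
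\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{general linear sketch} of dimension $k$ is a random linear map $S:\R^{m\times n}\to\R^k$, drawn without seeing the input $A$, together with an arbitrary procedure that computes an estimate from $S$ and $S(A)$. We say that it gives an \emph{$\alpha$-approximation} to a norm if, for every $A$, the estimate lies between $\|A\|$ and $\alpha\|A\|$ with probability at least $2/3$. The question is how small $k$ can be.

For the operator norm of an $n\times n$ matrix, Andoni and Nguyen \cite{AN13} showed that $k=O(n^2/\alpha^4)$ suffices. Li, Nguyen and Woodruff \cite{LNW14} proved a lower bound of $\Omega(n^{3/2})$ for constant $\alpha$. An argument of Regev \cite[Section 6.2]{W14} raised this to $\Omega(n^2/\alpha^6)$. These early bounds relied on Lata\l{}a's estimates for Gaussian chaoses \cite{Latala}.

Li and Woodruff \cite{LW16} obtained the optimal $\Omega(n^2/\alpha^4)$. They also proved an $\Omega(n^{2-4/p})$ bound for the Schatten $p$-norm with $p>2$, a bound for Ky Fan norms, and an $\Omega(d^2/\eps^2)$ bound for $(1\pm\eps)$-approximation of the operator norm of a $(d/\eps^2)\times d$ matrix. The last of these implies the $\Omega(d/\eps^2)$ bound of Nelson and Nguyen \cite{NN14} for oblivious subspace embeddings. All of them come from one result, \cite[Theorem 4]{LW16}: if $k\le c/\|s\|_2^4$, then the sketches of a Gaussian matrix $G$ and of $G+\sum_j s_ju_jv_j^T$ are within total variation distance $1/10$.

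The same pair of distributions has since been used for adaptive sensing \cite{KW23} and for integer sketches \cite{GLWYZ25}. With a different pair, Yang \cite{Yang26} recently proved nearly quadratic lower bounds for the Schatten norms whose exponent is not an even integer. For the theorem above, the proof in \cite{LW16} is the simplest that we know of.

\subsection{Our Contributions}

We give a simpler proof of the theorem of Li and Woodruff, in the explicit form
\[
d_{TV}\Big(S(G),\ S\Big(G+\sum_j s_ju_jv_j^T\Big)\Big)\le \sqrt{k}\,\|s\|_2^2 .
\]
The proof consists of Lemmas~\ref{lem:mgf} and~\ref{lem:mixture} and the paragraph that combines them in Theorem~\ref{thm:main}. It invokes no result from the literature.

After a change of basis, the task is to compare $g\sim N(0,I_k)$ with $g+X$, where $X$ is the sketch of the low-rank part. Let $M(x)=\E e^{\langle x,X\rangle}$. The formula of Ingster and Suslina \cite{IS} gives the $\chi^2$-divergence as $\E M(X)-1$. This is infinite even if the sketch reads a single entry, because $M(x)=\infty$ for large $x$. The proof in \cite{LW16} therefore conditions on an event on which $X$ is small. It then has to bound the probability of the event, compare the conditioned law with the original one, and remove the conditioning from one of two copies of $X$.

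All of these steps can be dropped. We show that for \emph{every} random vector $X$ independent of $g$,
\begin{equation}\label{eq:intro}
d_{TV}(g,\,g+X)^2\le \E\,\frac{M(X)-1}{M(X)+1}.
\end{equation}
The fraction never exceeds $1$, so infinite values of $M$ do no harm. In our case it is at most $\|s\|_2^2\|X\|_2^2$ everywhere, and the expectation of this quantity is $k\|s\|_2^4$.

The ingredients have precedents. The hard distributions, and the idea of bounding $M(x)$ through a Frobenius norm, are taken from \cite{LW16}. The exponential bound in Lemma~\ref{lem:mgf} is their Lemma~3 for a block diagonal matrix; we reprove it by a standard convexity argument in place of the singular value decomposition. The first step towards \eqref{eq:intro} is the classical comparison of total variation with the Vincze--Le Cam distance \cite{LeCam}. The second step averages the likelihood ratio over the noise while the planted signal is held fixed. This is the size-biasing argument used for branching processes \cite{LPP95} and directed polymers \cite{Birkner04}, and it is combined with Jensen's inequality for the logarithm in work on channel resolvability \cite{HK13}. Our contribution is the observation that these two steps together replace the truncated second moment argument.

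\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation.}
We write $\G(m,n)$ for the law of an $m\times n$ matrix with independent $N(0,1)$ entries, and $\langle A,B\rangle=\tr(A^TB)$. We use two Gaussian integrals: for $g\sim N(0,I_k)$, $z\sim N(0,1)$ and $0\le t<1$,
\[
\E e^{\langle a,g\rangle}=e^{\|a\|_2^2/2},\qquad \E e^{tz^2/2}=(1-t)^{-1/2}.
\]

\subsection*{Distance between probability measures.}
For laws $\mu,\nu$ with densities $p,q$, let $d_{TV}(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|=\frac12\int|p-q|$. The distance between two random vectors means the distance between their laws. It cannot increase when the same map is applied to both. The definition in \cite{LW16} omits the factor $\frac12$.

\subsection*{Singular values and matrix norms.}
The rest of this section is needed only for the corollaries. Let $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$ be the singular values of $A$. The Schatten norm $\|A\|_p$ is the $\ell_p$-norm of this sequence, so that $\|A\|_2=\|A\|_F$ and $\|A\|_\infty=\|A\|_{op}$. The Ky Fan norm is $\|A\|_{F_\ell}=\sigma_1(A)+\dots+\sigma_\ell(A)$.

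\begin{proposition}[{\cite[Corollary 5.35]{V12}}]\label{prop:sv}
If $G\sim\G(m,n)$ and $m\ge n$, then with probability at least $1-2e^{-9/2}>35/36$,
\[
\sqrt m-\sqrt n-3\le\sigma_n(G)\le\sigma_1(G)\le\sqrt m+\sqrt n+3 .
\]
\end{proposition}

\begin{proposition}\label{prop:chi}
There is an absolute constant $C>0$ such that, for every $m\ge1$, a vector $z\sim N(0,I_m)$ satisfies $\|z\|_2^2\ge m/(1+C/\sqrt m)$ with probability at least $35/36$.
\end{proposition}
\begin{proof}
By Chebyshev's inequality, $\|z\|_2^2\ge m-9\sqrt m$ with probability at least $1-2/81$. So $C=18$ works for $m\ge324$. Since $\|z\|_2>0$ almost surely, enlarging $C$ covers the finitely many remaining $m$.
\end{proof}

\section{Sketching Lower Bound}\label{sec:lower}

Fix $m,n,r\ge1$ and $s\in\R^r$. Throughout this section,
\[
P=\sum_{j=1}^r s_ju_jv_j^T,
\]
where $u_1,\dots,u_r\sim N(0,I_m)$ and $v_1,\dots,v_r\sim N(0,I_n)$ are independent. We begin with two lemmas. The first describes a single linear measurement of $P$.

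\begin{lemma}\label{lem:mgf}
Let $A\in\R^{m\times n}$ and $t=\|s\|_2^2\|A\|_F^2$. Then $\E\langle A,P\rangle^2=t$, and if $t<1$ then $\E e^{\langle A,P\rangle}\le(1-t)^{-1/2}$.
\end{lemma}
\begin{proof}
We may assume $t>0$. Let $a_i$ range over the nonzero rows of $A$. Given $v_1,\dots,v_r$, the variable $\langle A,P\rangle=\sum_j s_ju_j^TAv_j$ is a centered Gaussian with variance
\[
V=\sum_{i,j}s_j^2\langle a_i,v_j\rangle^2=t\sum_{i,j}w_{ij}z_{ij}^2,
\qquad\text{where}\quad
w_{ij}=\frac{s_j^2\|a_i\|_2^2}{t},\quad z_{ij}=\frac{\langle a_i,v_j\rangle}{\|a_i\|_2}.
\]
The weights $w_{ij}$ sum to $1$ and each $z_{ij}$ is $N(0,1)$; we do not need the $z_{ij}$ to be independent. Hence $\E\langle A,P\rangle^2=\E V=t$, and by Jensen's inequality,
\[
\E e^{\langle A,P\rangle}=\E e^{V/2}\le\sum_{i,j}w_{ij}\E e^{tz_{ij}^2/2}=(1-t)^{-1/2}.\qedhere
\]
\end{proof}

The second lemma is inequality \eqref{eq:intro}. Define $\phi(y)=(y-1)/(y+1)$ for $y\ge0$, and $\phi(\infty)=1$. This function is increasing, concave and at most $1$.

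\begin{lemma}\label{lem:mixture}
Let $X$ be a random vector in $\R^k$, let $g\sim N(0,I_k)$ be independent of $X$, and put $M(x)=\E e^{\langle x,X\rangle}\in(0,\infty]$. Then $d_{TV}(g,\,g+X)^2\le\E\phi(M(X))$.
\end{lemma}
\begin{proof}
Let $p$ and $q$ be the densities of $g+X$ and $g$, and let $R=p/q$. By the Cauchy--Schwarz inequality and $\int\frac{p+q}{2}=1$,
\[
d_{TV}(g,\,g+X)^2\le\int\frac{p-q}{2}\cdot\frac{p-q}{p+q}=\int p\cdot\frac{p-q}{p+q}=\E\phi\big(R(g+X)\big).
\]
The two integrals are equal because they differ by $\frac12\int(p-q)=0$. Next, $R(y)=\E e^{\langle y,X'\rangle-\|X'\|_2^2/2}$, where $X'$ is an independent copy of $X$. So for every fixed $x$,
\[
\E_g R(g+x)=\E_{X'}\Big[e^{\langle x,X'\rangle}\E_g e^{\langle g,X'\rangle-\|X'\|_2^2/2}\Big]=M(x).
\]
Jensen's inequality now gives $\E_g\phi(R(g+x))\le\phi(M(x))$. Average this over $x=X$.
\end{proof}

Let $G\sim\G(m,n)$ be independent of $P$, and fix a linear map $S:\R^{m\times n}\to\R^k$. Denote the laws of $S(G)$ and $S(G+P)$ by $\LL_1$ and $\LL_2$.

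\begin{theorem}\label{thm:main}
$d_{TV}(\LL_1,\LL_2)\le\sqrt k\,\|s\|_2^2$.
\end{theorem}
\begin{proof}
Write $S(A)=(\langle L^1,A\rangle,\dots,\langle L^k,A\rangle)$. We may assume that the $L^i$ are orthonormal, since $S(A)$ is a function of the measurements in an orthonormal basis of their span. Then $S(G)\sim N(0,I_k)$, and $S(G+P)=S(G)+X$ with $X=S(P)$ independent of $S(G)$.

For $x\in\R^k$ we have $\langle x,X\rangle=\langle A,P\rangle$, where $A=\sum_i x_iL^i$ has $\|A\|_F=\|x\|_2$. Put $t=\|s\|_2^2\|x\|_2^2$. If $t<1$, Lemma~\ref{lem:mgf} gives $M(x)\le1/(1-t)$, so $\phi(M(x))\le t/(2-t)\le t$. If $t\ge1$, then $\phi(M(x))\le1\le t$. Thus, by Lemma~\ref{lem:mixture} and the first part of Lemma~\ref{lem:mgf},
\[
d_{TV}(\LL_1,\LL_2)^2\le\E\phi(M(X))\le\|s\|_2^2\,\E\|X\|_2^2=\|s\|_2^2\sum_{i=1}^k\E\langle L^i,P\rangle^2=k\|s\|_2^4.\qedhere
\]
\end{proof}

In particular, $2d_{TV}(\LL_1,\LL_2)\le1/10$ whenever $k\le1/(400\|s\|_2^4)$. This is \cite[Theorem 4]{LW16}, in the normalization used there, with $c=1/400$.

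\medskip

For completeness we derive Corollaries 5--8 of \cite{LW16}, with hard instances of the same form as theirs. Suppose that a sketch gives an $\alpha$-approximation to a norm, and that for some threshold $\tau$,
\begin{equation}\label{eq:gap}
\Pr(\|G\|\le\tau)\ge\tfrac{11}{12}\qquad\text{and}\qquad\Pr(\|G+P\|>\alpha\tau)\ge\tfrac{11}{12}.
\end{equation}
Then the estimate is at most $\alpha\tau$ with probability at least $\frac23-\frac1{12}$ on input $G$, and with probability at most $\frac13+\frac1{12}$ on input $G+P$. The difference is at least $\frac16$, and it remains so for some fixed value of the algorithm's randomness. By Theorem~\ref{thm:main}, therefore, \eqref{eq:gap} implies $k\ge1/(36\|s\|_2^4)$.

When $r=1$ we bound $\|G+P\|_{op}$ from below by testing on $v_1/\|v_1\|_2$, as in \cite[Corollary 7]{LW16}. Given $v_1$, the vector $(G+P)v_1/\|v_1\|_2$ has law $N(0,(1+s_1^2\|v_1\|_2^2)I_m)$. Two applications of Proposition~\ref{prop:chi} show that, with probability at least $11/12$,
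\begin{equation}\label{eq:spike}
\|G+P\|_{op}^2\ge\Big(1+\frac{s_1^2n}{1+C}\Big)\frac{m}{1+C/\sqrt m}.
\end{equation}

\begin{corollary}[Operator norm and Schatten norms]
Let $2<p\le\infty$ and $\alpha\ge1$. A sketch that gives an $\alpha$-approximation to $\|\cdot\|_p$ on $\R^{n\times n}$ has dimension $\Omega(n^{2-4/p}/\alpha^4)$. For the operator norm the bound is $\Omega(n^2/\alpha^4)$.
\end{corollary}
\begin{proof}
Take $m=n$, $r=1$, $s_1=5(1+C)\alpha n^{1/p-1/2}$ and $\tau=5n^{1/p+1/2}$. On the event of Proposition~\ref{prop:sv} we have $\|G\|_p\le n^{1/p}\|G\|_{op}\le\tau$. On the event \eqref{eq:spike} we have $\|G+P\|_p\ge\|G+P\|_{op}>s_1n/(1+C)=\alpha\tau$. So \eqref{eq:gap} holds.
\end{proof}

\begin{corollary}[$(1\pm\eps)$-approximation to the operator norm]
Let $\eps\in(0,1/3)$, and consider matrices with $d$ columns and at least $d/\eps^2$ rows. A sketch that estimates their operator norm within a factor $1\pm\eps$ with probability at least $2/3$ has dimension $\Omega(d^2/\eps^2)$.
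\end{corollary}
\begin{proof}
Dividing the estimate by $1-\eps$ gives an $\alpha$-approximation with $\alpha=1+3\eps$. Take $m=\lceil d/\eps^2\rceil$ and $n=d$, and fill any further rows with zeros. Let $r=1$ and $s_1^2=(1+C)K\eps/d$, for a constant $K$ chosen below. Since $1\le\sqrt d\le\eps\sqrt m$, Proposition~\ref{prop:sv} and \eqref{eq:spike} give, each with probability at least $11/12$,
\[
\|G\|_{op}\le\tau:=(1+4\eps)\sqrt m\qquad\text{and}\qquad\|G+P\|_{op}^2\ge\frac{1+K\eps}{1+C\eps}\,m .
\]
Thus \eqref{eq:gap} holds if $1+K\eps>(1+C\eps)(1+3\eps)^2(1+4\eps)^2$. The right-hand side is a fixed polynomial in $\eps$ with constant term $1$, so a large absolute constant $K$ works for all $\eps\in(0,1/3)$.
\end{proof}

\begin{corollary}[Ky Fan norms]
Let $1\le\ell\le n$ and $\alpha\ge1$. A sketch that gives an $\alpha$-approximation to $\|\cdot\|_{F_\ell}$ on $\R^{n\times n}$ has dimension $\Omega(n^2/(\alpha^4\ell^2))$.
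\end{corollary}
\begin{proof}
We may assume $n\ge144$ and $\ell\le n/16$, since otherwise the claim follows from $k\ge1$. Take $m=n$, $r=\ell$, $s_1=\dots=s_\ell=44\alpha/\sqrt n$ and $\tau=5\ell\sqrt n$. Then $P=s_1UW^T$ with independent $U,W\sim\G(n,\ell)$. By Proposition~\ref{prop:sv}, with probability at least $11/12$ we have $\|G\|_{F_\ell}\le\tau$ and $\sigma_\ell(U),\sigma_\ell(W)\ge\sqrt n/2$. On this event $\sigma_\ell(P)\ge s_1n/4=11\alpha\sqrt n$, so
\[
\|G+P\|_{F_\ell}\ge11\alpha\ell\sqrt n-\tau>\alpha\tau .
\]
Hence \eqref{eq:gap} holds, with $\|s\|_2^4=(44\alpha)^4\ell^2/n^2$.
\end{proof}

\section{Conclusion}

The theorem of Li and Woodruff follows from a bound on the moment generating function of one measurement, together with inequality \eqref{eq:intro}. That inequality assumes nothing about the signal. It may therefore shorten other lower bounds in Gaussian noise whose present proofs truncate a second moment.

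\end{document}
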